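\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bdy}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{A Short Proof of Futer's Theorem on Fixed Unknotting Tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer showed that the only unknotting tunnels fixed pointwise by a strong
inversion of a knot are the upper and lower tunnels of two-bridge knots.
We give a short proof, by counting the letters in one relator.
\end{abstract}

\maketitle

\section{Introduction}

An arc $\tau \subset S^3$ that meets a knot $K$ exactly in its endpoints
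is an {\em unknotting tunnel} if the exterior of $K \cup \tau$ is a
handlebody. A {\em strong inversion} of $K$ is an orientation-preserving
involution of $S^3$ that restricts to a reflection of $K$. In a hyperbolic
knot complement, a tunnel lying on the axis of a strong inversion is
isotopic to a geodesic (compare Adams \cite{adams}). Futer determined
which tunnels lie on such an axis.

\begin{theorem}[Futer \cite{futer}]\label{main}
Suppose that $\tau$ is an unknotting tunnel of a knot $K \subset S^3$.
Some strong inversion of $K$ fixes every point of $\tau$ if and only if
$K$ is a two-bridge knot and $\tau$ is its upper or lower tunnel.
\end{theorem}

We know of two earlier proofs. Futer's combines the Smith Conjecture, the
equivariant loop theorem \cite{my}, and a planarity criterion for spatial
graphs \cite{st}. Cho and McCullough \cite{cm} obtain the theorem, along
with more general information on symmetries of $K \cup \tau$, from their
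tree of knot tunnels. That theory is built on the contractibility of disk
complexes and on the analysis of the genus two Goeritz group by
Scharlemann, Akbas, and Cho.

The proof below needs no equivariant disk theorem, planarity criterion,
disk complex, or Goeritz group. Beyond textbook facts, it quotes two
results: Waldhausen's solution of the Smith Conjecture in order two, and
Magnus' Freiheitssatz. A shortest curve gives a symmetric Heegaard
diagram, whose quotient consists of two curves on a twice-punctured
torus. If these cross $n$ times, they present $\ZZ$ by a reduced relator
in which a certain generator occurs $n$ times. The Freiheitssatz forces
$n=1$, and the bridge disks are then visible in the diagram.

Several of the ingredients are borrowed. The idea of passing to the
quotient, where the axis is unknotted, is Futer's. The quotient diagram
is a $(1,1)$-diagram of the trivial knot, and the standardness of
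$(1,1)$-positions of that knot is a theorem of Hayashi \cite{hayashi};
we prove directly the form of it that we need. The reduced relator of a
$(1,1)$-diagram is well known (see \cite[Section 2.2]{hwy}), and Cho
\cite{cho} uses reduced words in a similar way to control disks in genus
two. Lemma \ref{short} is a standard exchange argument, with length
playing the role that area plays in \cite{my}; see \cite{hop} for related
surgery arguments.

\section{Tunnels and Involutions}\label{setup}

\begin{notation}
We work in the PL category. The endpoints of $\tau$ divide $K$ into arcs
$K_1$ and $K_2$. Write a closed regular neighborhood of $K \cup \tau$ as
$N = B \cup H_1 \cup H_2$, where the ball $B$ is a regular neighborhood of
$\tau$ and $H_i$ is a $1$-handle running along $K_i$. Let $M_i$ be the
cocore disk of $H_i$, and $m_i = \bdy M_i$. Let $V$ be the handlebody
$\overline{S^3 \smallsetminus N}$, and $\Sigma = \bdy V$.
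\end{notation}

Suppose that a strong inversion $\psi$ fixes $\tau$ pointwise. Then
$\psi$ reflects $K$ in the two points of $\bdy \tau$, so it exchanges
$K_1$ and $K_2$. Choosing $N$ and its handles equivariantly, we have
$$\psi(V) = V, \qquad \psi(m_1) = m_2,$$
and $\psi$ preserves the orientation of $\Sigma$.

The curves $m_1$ and $m_2$ project to one simple closed curve $m$ in the
closed orientable surface $T = \Sigma/\psi$. Their union does not separate
$\Sigma$, so $m$ does not separate $T$, and $\chi(T) \leq 0$. If $\psi$
fixes $b$ points of $\Sigma$, then $-2 = 2\chi(T) - b$. Hence $T$ is a
torus with exactly two branch points $p$ and $q$. We write
$T^* = T \smallsetminus \{p,q\}$.

\section{Two-Bridge Knots}\label{2bridge}

\begin{define}
A {\em two-bridge knot} is a knot that has a $4$-plat projection; as in
\cite{futer}, this includes the trivial knot. The {\em upper tunnel} of
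such a projection is the horizontal arc between its two maxima, and the
{\em lower tunnel} is the one between its two minima.
\end{define}

We recall the usual normal form (see \cite[Chapter 12]{bz}). Let $S$ be
the sphere obtained by dividing $\RR^2$ by the group generated by the
half-turns about points of $\ZZ^2$. The image $P$ of $\ZZ^2$ consists of
four points. For $r \in \QQ \cup \{\infty\}$, the lines of slope $r$
through lattice points project to a pair $\alpha_r$ of disjoint arcs with
$\bdy \alpha_r = P$. Every such pair of arcs is isotopic rel $P$ to some
$\alpha_r$. View $S^3$ as $S \times [-2,2]$ with each end collapsed to a
pole, and set
$$L_r = (\alpha_0 \times \{1\}) \cup (P \times [-1,1]) \cup
(\alpha_r \times \{-1\}).$$
Let $\tau_0$ consist of the two vertical segments from the midpoints of
the arcs $\alpha_0 \times \{1\}$ to the north pole.

Untwisting the braid of a $4$-plat, level by level, turns the plat and its
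upper tunnel into some $(L_r, \tau_0)$. Every $r$ arises, since
$\alpha_r$ is the image of $\alpha_0$ under a braid. Turning a plat upside
down exchanges its two tunnels. Thus $K$ is a two-bridge knot with upper
or lower tunnel $\tau$ exactly when an isotopy of $S^3$ carries $(K,\tau)$
to some $(L_r, \tau_0)$.

The first lemma is the classical half of the theorem; compare
\cite[Lemma 3.1]{futer}.

\begin{lemma}\label{easy}
If $L_r$ is a knot, it has a strong inversion that fixes $\tau_0$
pointwise.
\end{lemma}

\begin{proof}
Translation by $(1,0)$ induces an orientation-preserving involution
$\rho$ of $S$ that preserves every $\alpha_r$. The arcs of $\alpha_0$ are
the images of $[0,1] \times \{j\}$ for $j = 0,1$. Since $(t+1,j)$ and
$(1-t,j)$ have the same image in $S$, the map $\rho$ reflects each of
these arcs in its midpoint. So $\rho \times \mathrm{id}$ is the required
involution.
\end{proof}

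\begin{lemma}\label{recognition}
Suppose that $V$ contains disjoint properly embedded disks $D_1$ and $D_2$
such that $\bdy D_i$ crosses $m_i$ once and misses $m_j$ for $j \neq i$.
Then $K$ is a two-bridge knot, and $\tau$ is its upper or lower tunnel.
\end{lemma}

\begin{proof}
After an isotopy, $D_i$ meets $H_i$ in one arc parallel to the core, and
misses the other handle. Enlarge $D_i$ by the radial rectangle in $H_i$
between this arc and the core. The two enlarged disks are disjoint, and
they carry the two arcs of $K$ outside $B$ onto a pair of disjoint arcs in
$\bdy B$. Identify $(B, B \cap K, \tau)$ with the northern half of the
normal form. The pair of arcs in $\bdy B = S \times \{0\}$ is isotopic to
some $\alpha_r$, so $(K, \tau)$ is isotopic to $(L_r, \tau_0)$.
\end{proof}

\section{Short Curves on Handlebodies}

Let $\psi$ be as in Section \ref{setup}.

\begin{define}
An {\em odd meridian} is a simple closed curve in $\Sigma$ that bounds a
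disk in $V$ and has odd intersection number with $m_1 \cup m_2$.
\end{define}

\begin{lemma}\label{short}
There is an odd meridian $d_1$ disjoint from $d_2 = \psi(d_1)$. Disjoint
disks bounded by $d_1$ and $d_2$ cut $V$ into a ball.
\end{lemma}

\begin{proof}
The knot $K_1 \cup \tau$ links $m_1$ once and does not link $m_2$. Hence
$[m_1] + [m_2] \neq 0$ in $H_1(V; \ZZ/2)$, and some disk in a complete
disk system of $V$ has an odd meridian as its boundary.

Give $\Sigma$ a $\psi$-invariant hyperbolic metric, and let $d_1$ be a
shortest geodesic that is an odd meridian. Then $d_2 = \psi(d_1)$ is
another shortest one. Since $\psi$ exchanges $m_1$ and $m_2$, the mod $2$
intersection numbers of these curves with $(m_1, m_2)$ are $(1,0)$ and
$(0,1)$, in some order. So $d_1$ and $d_2$ are independent in
$H_1(\Sigma; \ZZ/2)$. In particular they are distinct geodesics, and
therefore transverse.

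Suppose that they cross. Choose transverse disks $D_i \subset V$ bounded
by $d_i$, and remove circles from $D_1 \cap D_2$ by the usual innermost
disk exchange. Call a subarc of $d_i$ {\em outermost} if it cobounds, with
an arc of $D_1 \cap D_2$, a subdisk of $D_i$ that contains no other such
arc. Let $a$ be the shortest of all outermost subarcs of $d_1$ and $d_2$.
By symmetry we may assume $a \subset d_2$.

The arc of $D_1 \cap D_2$ with the same endpoints as $a$ splits $D_1$ in
two, and splits $d_1$ into arcs $b'$ and $b''$. Each of $b'$ and $b''$
contains an outermost subarc, so each is at least as long as $a$. Thus the
simple closed curves $a \cup b'$ and $a \cup b''$ are no longer than
$d_1$. Both bound disks in $V$, and their mod $2$ sum is $d_1$, so one of
them is an odd meridian. This curve has corners, so its geodesic
representative is strictly shorter than $d_1$, a contradiction.

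Hence $d_1$ and $d_2$ are disjoint. Being independent in mod $2$
homology, they do not together separate the genus two surface $\Sigma$.
This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

Here are the two results that we quote.

\begin{theorem}[Waldhausen \cite{wald}]\label{waldhausen}
An orientation-preserving PL involution of $S^3$ that has a fixed point is
conjugate to the half-turn about a great circle.
\end{theorem}

\begin{theorem}[Freiheitssatz for two generators \cite{magnus}]\label{frei}
If $\mu^{\pm 1}$ occurs in a cyclically reduced word $w$ in the letters
$y$ and $\mu$, then $y$ has infinite order in
$\langle y, \mu \mid w \rangle$.
\end{theorem}

One direction of Theorem \ref{main} is Lemma \ref{easy}. For the other,
let $\psi$ be a strong inversion that fixes $\tau$ pointwise, and take
$d_1$ and $d_2$ from Lemma \ref{short}. They project to one simple closed
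curve $d \subset T^*$. Isotope $d$ in $T^*$ so as to minimize
$n = |d \cap m|$, and move $d_1$ and $d_2$ by the lifted isotopy. The
number $n = |d_1 \cap (m_1 \cup m_2)|$ is odd. We will show that it is
$1$.

\begin{notation}
Cutting $T$ along $d$ gives an annulus $R$, in which $m$ becomes $n$ arcs.
Let $s$ be an arc from $p$ to $q$ in the interior of $R$. Orient $d$, $m$,
and $s$. Travel once around $m$, and define
$$w = x^{\epsilon_1} \mu^{k_1} \cdots x^{\epsilon_n} \mu^{k_n},$$
where $\epsilon_i = \pm 1$ is the sign of the $i$th crossing with $d$, and
$k_i$ is the algebraic intersection number of the following arc of $m$
with $s$. Indices are taken mod $n$.
\end{notation}

\begin{claim}\label{cyclic}
The group $G = \langle x, \mu \mid w \rangle$ is infinite cyclic, and is
generated by $\mu$.
\end{claim}

\begin{proof}
Let $D_1, D_2 \subset V$ be disjoint disks bounded by $d_1, d_2$. We
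extend $\psi|_\Sigma$ to a new involution $\psi'$ of $S^3$. First extend
it so as to exchange $D_1$ with $D_2$, and $M_1$ with $M_2$. Cutting $S^3$
along $\Sigma$ and these four disks leaves two balls. On the boundary of
each we now have an orientation-preserving involution with two fixed
points, and we extend it over the ball by coning.

Let $A$ be the fixed set of $\psi'$. By Theorem \ref{waldhausen}, the
quotient $X = (S^3 \smallsetminus A)/\psi'$ is an open solid torus, and
$\pi_1(X)$ is generated by a small loop around $p$ in $T^*$.

The two cone points lie on $A$. Pushing radially away from them
deformation retracts $X$ onto $T^* \cup D \cup M$, where $D$ and $M$ are
disks attached along $d$ and $m$. Collapsing $D$ turns $T^* \cup D$ into a
twice-punctured sphere with two points identified. So $\pi_1(T^* \cup D)$
is free on a loop $x$ that crosses $d$ once and misses $s$, and a loop
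$\mu$ around $p$ that crosses $s$ once and misses $d$. In this basis $m$
represents $w$, and therefore $\pi_1(X) = G$.
\end{proof}

\begin{claim}\label{reduced}
If $\epsilon_{i+1} = -\epsilon_i$, then $k_i = \pm 1$. Consequently, once
the factors $\mu^0$ are omitted, $w$ is a cyclically reduced word with
exactly $n$ letters $x^{\pm 1}$.
\end{claim}

\begin{proof}
The condition $\epsilon_{i+1} = -\epsilon_i$ says that the $i$th arc of
$m$ has both ends on the same circle of $\bdy R$. Each circle carries $n$
endpoints, so some other arc of $m$ has both ends on the opposite circle.
These two arcs cut off disjoint disks from $R$. Each disk contains $p$ or
$q$, for otherwise pushing $d$ across it would lower $n$. Hence each
contains exactly one of $p$ and $q$. The ends of $s$ thus lie on opposite
sides of the $i$th arc, and $k_i = \pm 1$.
\end{proof}

By Claim \ref{cyclic}, $x = \mu^k$ in $G$ for some integer $k$. Set
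$y = x\mu^{-k}$. Then $\{y, \mu\}$ is a basis of the free group on $x$ and
$\mu$, and $y$ is trivial in $G$. By Theorem \ref{frei}, the cyclic
reduction of $w$ in this basis cannot involve $\mu$, so it is a power
$y^j$. Since $y$ is trivial in
$G = \langle y \mid y^j \rangle * \langle \mu \rangle$, we have
$j = \pm 1$.

Thus $w$ is conjugate in the free group to $(x\mu^{-k})^{\pm 1}$, a
cyclically reduced word with a single letter $x^{\pm 1}$. Conjugate
cyclically reduced words differ by a cyclic permutation, so Claim
\ref{reduced} gives $n = 1$.

It follows that $d_1 \cup d_2$ meets $m_1 \cup m_2$ in just two points,
which $\psi$ exchanges. After renumbering, $d_i$ crosses $m_i$ once and
misses the other $m_j$. By Lemma \ref{recognition}, $K$ is a two-bridge
knot and $\tau$ is its upper or lower tunnel. \qed

\begin{remark}
The theorem is unchanged if a strong inversion $\psi$ is allowed to
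reverse the orientation of $S^3$. If such a $\psi$ fixes $\tau$ pointwise,
then by Smith theory its fixed set is a sphere $F \supset \tau$, and it
exchanges the two balls bounded by $F$. The disk $F \cap V$ splits $V$
into two copies of the exterior of the knot $K_1 \cup \tau$. As
$\pi_1(V)$ is free, this knot is trivial. So $K_1$ is parallel to $\tau$
within its ball, and by symmetry the same holds for $K_2$. Hence
$K \cup \tau$ is planar, and $(K,\tau)$ is isotopic to
$(L_\infty, \tau_0)$.
\end{remark}

\end{document}
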